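# Optimal causal mediation analysis with many mediators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonparametric mediation analysis usually fixes a definition of the direct effect and then seeks an efficient estimator, assuming that the mediator distributions at different exposure levels overlap. Overlap disappears when the exposure moves many mediators. In this paper we determine how many observations are needed to decompose the effect of a stochastic intervention when the definition itself may be chosen freely, subject only to being correct when one of the two pathways is absent. Let $p$ be the order of the Fisher information that the mediators carry about the exposure; for comparable independent mediators, $p$ is their number. For regular mediator distributions, we show that natural, interventional and population intervention direct effects need a sample size exponential in $p$. With a categorical exposure, so does every other definition. With a continuous exposure the optimal sample size is linear in $p$. We find its exact constant, which is attained by accumulating infinitesimal natural effects along the exposure. This choice is essentially forced. Any definition that gives the usual answer in the absence of interaction, and can be estimated from $o(p^2)$ observations, agrees with it on smooth models, and the exponent two is sharp. We also give confidence intervals that allow $p$ to grow, and an estimator for randomized trials that needs no outcome model.

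## 1 Introduction

Much of the scientific interest in an exposure lies in how it acts. Mediation analysis addresses this by splitting its effect into a part that passes through given intermediate variables and a part that does not. The first decompositions were products of regression coefficients (Wright, 1921; Baron and Kenny, 1986). Robins and Greenland (1992) and Pearl (2001) freed them from linear models by defining natural direct and indirect effects, whose efficiency theory is due to Tchetgen Tchetgen and Shpitser (2012) and Zheng and van der Laan (2012). Other definitions have followed, such as interventional effects (VanderWeele et al., 2014), and Miles (2023) has proposed null criteria for deciding which of them measure mediation.

Díaz and Hejazi (2020) carried this program to stochastic interventions (Díaz and van der Laan, 2012; Haneuse and Rotnitzky, 2013; Kennedy, 2019). They sought a method free of parametric models that handles continuous exposures and multivariate mediators. Their estimator weights by the inverse density of the exposure given the mediators, and their limit theorems assume that the resulting influence function is bounded. This is in tension with the reason for measuring many mediators. If the exposure affects many of them, even slightly, then together they reveal the exposure and the weights degenerate.

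The difficulty has been noticed. Chatton et al. (2026) give diagnostics for mediator positivity, and Wu and Xiao (2026) remark that it deteriorates with the dimension, as D'Amour et al. (2021) showed for confounders. Recent methods for many mediators rely on linear or single-index models (Lahiry et al., 2026; Zhao et al., 2026). This leaves a basic question open. Is model-free mediation analysis with many mediators infeasible, or have the definitions in use made it so?

In this article we answer the question by optimizing over definitions as well as estimators. The answer depends on the exposure. If it is categorical, the cost is exponential whatever the definition. If it is continuous, the standard definitions still have exponential cost, but the best one has linear cost. Our main results, Theorems 4 and 5, give the exact leading term of the optimal sample size and show that the definition attaining it is essentially unique.

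That definition is a version, for stochastic interventions, of the cumulative natural effects of Kawakami and Tian (2026), which integrate the instantaneous effects of Knafl et al. (2017). Kawakami and Tian motivate it by skew-symmetry and additivity, and identify it under positivity. The same functional appears as the accumulated local effect of Apley and Zhu (2020), and in the work of Zhang et al. (2024) on dose-response curves, in both cases to avoid extrapolation. Our contribution is the proof that nothing can do better and that essentially nothing else comes close. Choosing an estimand for its precision goes back to Crump et al. (2009). Hines et al. (2023) do so within the class of weighted average derivatives, whereas we fix the total effect and allow arbitrary nonlinear definitions. The gain from exponential to polynomial cost parallels the gain of path sampling over importance sampling (Gelman and Meng, 1998; Chatterjee and Diaconis, 2018; Chehab et al., 2023).

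The proofs rest on a duality between decomposing an effect and recovering the exposure from the mediators. They use the modulus of continuity argument of Donoho and Liu (1991), and the van Trees inequality and its asymptotic sharpness (Borovkov and Sakhanenko, 1980; Gill and Levit, 1995). Our estimators use the integration by parts formula for average derivatives (Powell et al., 1989) and cross-fitting (Chernozhukov et al., 2018).

## 2 Decompositions of population intervention effects

We observe $n$ independent copies of $O=(W,A,Z,Y)$. The exposure $A$ takes values in $[0,1]$ and the outcome $Y$ in $[-1,1]$. The covariates $W$ and mediators $Z$ take values in arbitrary standard Borel spaces. Let $g(a\mid w)$ be the density or mass function of $A$ given $W$. Let $q(z\mid a,w)$ be the density of $Z$ given $(A,W)$ with respect to a $\sigma$-finite measure $\nu$. We write $\mathbb P_n$ for the sample mean, $\|\cdot\|$ for the $L_2(\mathbb P)$ norm, and $\partial$ for differentiation in $a$.

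We work in the nonparametric structural equation model
$$W=f_W(U_W),\quad A=f_A(W,U_A),\quad Z=f_Z(W,A,U_Z),\quad Y=f_Y(W,A,Z,U_Y),$$
with independent errors. We call the law of $W$ together with $(g,q)$ the *design*, and $f_Y$ together with the law of $U_Y$ the *outcome equation*. With $Y(a,z)=f_Y(W,a,z,U_Y)$ and $Z(a)=f_Z(W,a,U_Z)$, put
$$m(a,z,w)=\mathbb E\{Y(a,z)\mid W=w\},$$
$$\mu(a,a',w)=\mathbb E\{Y(a,Z(a'))\mid W=w\}=\int m(a,z,w)\,q(z\mid a',w)\,d\nu(z).$$
The function $m$ is a version of the regression of $Y$ on $(A,Z,W)$. The function $\mu$ is also the mean outcome when the exposure is set to $a$ and the mediators are drawn at random from $q(\cdot\mid a',w)$. Natural and interventional effects therefore coincide here.

A stochastic intervention replaces $A$ by a variable $A_\delta$ with conditional density $g_\delta(a\mid w)$.

**Example 1** (Modified treatment policy). Here $A_\delta=d(A,W)$ for a known function $d$ with values in $[0,1]$, such as the shift $d(a,w)=a-\delta\,1\{a>\delta\}$.

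**Example 2** (Exponential tilt). Here $A_\delta$ is drawn, independently of everything else given $W$, from $g_\delta(a\mid w)\propto e^{\delta a}g(a\mid w)$.

Throughout, $C\ge1$ is the constant in our assumptions, and we assume the following.

**A1** (Common support). $g_\delta\le Cg$.

Let $u=g_\delta/g-1$, and for a function $f(a,w)$ let $\Psi(f)=\mathbb E\{u(A,W)f(A,W)\}$. The population intervention effect is
$$\psi=\mathbb E\{Y(A_\delta,Z(A_\delta))-Y\}=\mathbb E(uY).$$
We now say what counts as a decomposition of $\psi$. We ask as little as possible, since this makes the lower bounds strongest.

**Definition 1.** Fix the design and the intervention. A *direct effect* is any rule $\beta$ that assigns a real number to each outcome equation. Its indirect effect is $\psi-\beta$. The rule is *valid* if $\beta=0$ whenever $f_Y$ does not depend on $a$, and $\beta=\psi$ whenever $f_Y$ does not depend on $z$.

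A valid direct effect need not be linear, continuous or identified. It may be tailored to the design and the sample size.

The usual definitions have the form
$$\beta_\lambda=\int\mu(a,a',w)\,d\lambda(a,a',w)\tag{1}$$
for a finite signed measure $\lambda$. This covers the natural direct effect between two exposure levels. It also covers the population intervention direct effect
$$\mathbb E\{Y(A_\delta,Z)-Y\}=\mathbb E\{\mu(A_\delta,A,W)-\mu(A,A,W)\}\tag{2}$$
in both examples. When $A_\delta$ is drawn independently of $A$ given $W$, (2) is the functional estimated by Díaz and Hejazi (2020).

### 2.1 Identification

The effect (2) evaluates $m$ at one exposure level and at mediator values typical of another, so it requires overlap. For a continuous exposure this can be avoided.

**A2** (Continuous exposure). $g$ is a Lebesgue density on $[0,1]$ with $1/C\le g\le C$.

**A3** (Finite information). For each $w$, the map $a\mapsto q(\cdot\mid a,w)$ is continuously differentiable, both pointwise and in $L_1(\nu)$. Moreover $\partial q=sq$ for a score $s(a,z,w)$ with $\|s\|<\infty$.

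Let $I(a,w)=\mathbb E(s^2\mid A=a,W=w)$ be the Fisher information. Let $G$ and $G_\delta$ be the conditional distribution functions corresponding to $g$ and $g_\delta$, and define
$$\omega=G-G_\delta,\qquad v=\omega/g,\qquad h=u-vs.$$
The number $\omega(a,w)$ is the net mass that the intervention moves upward across the level $a$. For bounded $f$ that is absolutely continuous in $a$ with integrable derivative, integration by parts gives
$$\Psi(f)=\mathbb E(v\,\partial f).\tag{3}$$
The *cumulative direct effect* $\beta_c$ is defined through its indirect effect,
$$\psi-\beta_c=\mathbb E\int_0^1\omega(a,W)\,\frac{\partial\mu(a,a',W)}{\partial a'}\Big|_{a'=a}\,da.\tag{4}$$
In words, the exposure is moved in infinitesimal steps, and the natural indirect effects of the steps are added up.

**Theorem 1** (Identification without overlap). *Under A1–A3,*
$$\beta_c=\mathbb E(hY),\qquad \|h\|^2=\mathbb E(u^2)+\mathbb E(v^2I).\tag{5}$$
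*If $\mu(a,a',w)$ does not depend on $a'$, then $\beta_c=\psi$. If it does not depend on $a$, then $\beta_c=0$. In particular, $\beta_c$ is valid. If $m$ is continuously differentiable in $a$ with $\|\partial m\|<\infty$, then $\beta_c=\mathbb E(v\,\partial m)$.*

**Remark 1** (Null criteria and supports). The cumulative indirect effect vanishes whenever no individual has an indirect effect. It thus meets the sharp null criterion of Miles (2023), which is stronger than Definition 1. Assumption A3 allows the mediator distributions at distant exposure levels to have disjoint supports.

## 3 Optimality theory over all definitions of the direct effect

Fix $\alpha\in(0,1/2)$, and let $z_{1-\alpha}$ be the standard normal quantile. We say that $\beta$ is *$\varepsilon$-estimable from $n$ observations* if some estimator $\hat\beta$ satisfies
$$\mathbb P(\hat\beta>\beta+\varepsilon)\le\alpha\quad\text{and}\quad\mathbb P(\hat\beta<\beta-\varepsilon)\le\alpha$$
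for every outcome equation. Our object of study is
$$N(\varepsilon)=\min\{n:\text{ some valid direct effect is $\varepsilon$-estimable from $n$ observations}\}.$$
In this section estimators may use the design, so the lower bounds owe nothing to the difficulty of learning it. Section 4 treats unknown designs. All proofs are in Sections 7 and 8.

### 3.1 Arbitrary designs

For a bounded function $f(a,w)$, let
$$\mathcal E(f)=\mathbb E[\operatorname{Var}\{f(A,W)\mid Z,W\}]$$
be the mean squared error with which it can be recovered from the mediators and covariates. Define
$$\rho_n=\sup\{\Psi(f):|f|\le1,\ \mathcal E(f)\le1/n\},\qquad V^*=\sup_f\frac{\Psi(f)^2}{\mathcal E(f)}\in[0,\infty],$$
with $0/0=0$. These two quantities determine what can be learned about mediation.

**Theorem 2** (Best attainable accuracy). *Assume only A1.*

*(i) For every $n$,*
$$\rho_n/7\ \le\ \inf_{\beta\text{ valid}}\ \inf_{\hat\beta}\ \sup\ \mathbb E|\hat\beta-\beta|\ \le\ \rho_n,$$
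*where the supremum is over outcome equations.*

*(ii) $\varepsilon^2N(\varepsilon)\to z_{1-\alpha}^2V^*$ as $\varepsilon\to0$.*

If the mediators can imitate $f(A,W)$, then a purely direct effect can be mistaken for a purely indirect one. The theorem says that this is the only obstacle, and that $V^*$ is an efficiency bound over all definitions.

### 3.2 Many mediators

Now let $q$ depend on an index $p\to\infty$. Unless we say otherwise, the law of $(W,A)$ and the intervention stay fixed. For given $w$, write $\ell(t)=\log q(Z\mid t,w)$. Write $\mathbb P_a$ and $\mathbb E_a$ for probability and expectation when $Z\sim q(\cdot\mid a,w)$.

**A4** (Regular mediators of size $p$). The density $q$ is positive, $\ell$ is three times continuously differentiable, and the following hold for all $p\ge1$, all $w$, and all $a,t\in[0,1]$.

(i) $\mathbb E_a\{\ell(a)-\ell(t)\}\ge p(a-t)^2/C$.

(ii) For $j=1,2,3$ we have $|\mathbb E_a\ell^{(j)}(t)|\le Cp$. The centered derivative $X_j(t)=\ell^{(j)}(t)-\mathbb E_a\ell^{(j)}(t)$ satisfies $\mathbb E_ae^{\xi X_j(t)}\le e^{Cp\xi^2}$ for $|\xi|\le1/C$.

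(iii) $\mathbb E_a\ell'(a)=0$ and $I(a,w)=\mathbb E_a\{\ell'(a)^2\}=-\mathbb E_a\ell''(a)$. Moreover $I(a,w)/p\to J(a,w)\in[1/C,C]$.

These conditions say that the mediators are about as informative about the exposure as $p$ observations are about a regular parameter. Provided $I/p$ converges to such a $J$, they hold in each of the following cases.

- The mediators form $p$ conditionally independent blocks, (i) holds, and the block log densities have three uniformly bounded derivatives in $a$. Condition (ii) is then Hoeffding's lemma.
- The mediators are Gaussian with mean $M(a,w)$ and any nonsingular covariance. In the Mahalanobis norm, the first three derivatives of $M$ are $O(\sqrt p)$ and $|M(a,w)-M(t,w)|^2\ge2p(a-t)^2/C$.
- The density is $q_0(z\mid w)\exp\{aS(z,w)-B(a,w)\}$, with arbitrary dependence in $q_0$. On a fixed neighborhood of $[0,1]$, $\partial^2B$ is of exact order $p$ and $\partial^3B=O(p)$.

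Mediators that carry no information about the exposure do not count toward $p$. Conversely, one mediator that is tightly controlled by the exposure can have large $p$.

**Theorem 3** (Exponential sample sizes). *Assume A1 and A4, and let $c_0=1/(16C^3)$.*

*(i) Let $\lambda$ be a fixed signed measure whose restriction to $\{a\ne a'\}$ is nonzero. There are $\varepsilon_0,c>0$ such that, for large $p$, the effect $\beta_\lambda$ is not $\varepsilon_0$-estimable from fewer than $e^{cp}$ observations.*

*(ii) Suppose that $A$ has no mass in an interval $(a_1-\Delta,a_1)\subset[0,1]$, and that $2\varepsilon<|\Psi(1\{a\ge a_1\})|$. Then, for every $p$,*
$$N(\varepsilon)\ge(\tfrac12-\alpha)\exp(c_0\,p\Delta^2/4).$$

Part (i) applies to natural, interventional and population intervention effects, although positivity holds and they are all identified. Its proof uses only a regression that is infinitely smooth in the exposure and in one known summary of the mediators. Part (ii) applies to any fixed categorical exposure, and shows that no redefinition can help. It also has a consequence for the design of trials.

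**Corollary 1** (Number of dose levels). *Assume A4. Let $A$ be randomized uniformly on $\{0,1/K,\dots,1\}$, where $K$ may depend on $p$, and consider an exponential tilt with fixed $\delta\ne0$. For $K\ge2C$ and $\varepsilon<|\delta|e^{-|\delta|}/24$,*
$$(\tfrac12-\alpha)\,e^{c_0p/(4K^2)}\ \le\ N(\varepsilon)\ \le\ \Big\lceil\frac{4(K+1)^2}{\alpha\varepsilon^2}\,e^{4Cp/K^2}\Big\rceil.$$

A polynomial sample size thus requires $K$ of order at least $(p/\log p)^{1/2}$, while $K$ of order $\sqrt p$ gives a linear one. Our main result shows that for a continuous exposure the linear order is optimal, and gives the constant.

**Theorem 4** (Exact sample size). *Assume A1–A4, and suppose that*
$$\mathcal V=\mathbb E(v^2J)=\mathbb E\int_0^1\frac{\{G(a\mid W)-G_\delta(a\mid W)\}^2}{g(a\mid W)}\,J(a,W)\,da$$
*is positive. Then $V^*/p\to\mathcal V$. As $p\to\infty$ and $\varepsilon\to0$, at any relative speed,*
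$$N(\varepsilon)=\{1+o(1)\}\,\frac{z_{1-\alpha}^2\,\mathcal V\,p}{\varepsilon^2}.\tag{6}$$
*This sample size is attained by the cumulative direct effect with the estimator $\mathbb P_n(hY)$.*

The lower bound uses only outcome equations in which one pathway is absent. Assuming that there is no exposure–mediator interaction therefore does not reduce (6). To first order, allowing arbitrary interaction is free, and so is the stronger null criterion of Remark 1.

**Remark 2** (The van Trees inequality). By (3) and (5), the inequality $V^*\le\|h\|^2$ reads
$$\{\mathbb E(v\,\partial f)\}^2\le\mathcal E(f)\,\{\mathbb E(u^2)+\mathbb E(v^2I)\}.$$
This is the weighted van Trees inequality, with the exposure as parameter, $g$ as prior and the mediators as data. The cumulative effect is optimal because this inequality becomes sharp as $p$ grows.

### 3.3 Uniqueness

One might hope that a modest increase in sample size would buy a choice among definitions. It does not. We say that $\beta$ *respects additivity* if it depends on the outcome equation only through $m$, and equals $\Psi(f)$ whenever $m(a,z,w)=f(a,w)+k(z,w)$ with $f$ and $k$ bounded. This is the usual answer in the absence of interaction, and both (2) and $\beta_c$ give it. Let
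$$\tau(a,w)=\mathbb E(\partial m\mid A=a,W=w),\qquad \zeta^4=\sup_{a,w}\mathbb E\{(\partial m-\tau)^4\mid A=a,W=w\}.$$

**Theorem 5** (Uniqueness). *Under the assumptions of Theorem 4, the following hold. The quantities $\beta$, $m$, $n$, $\varepsilon$ and $\tilde h$ may depend on $p$.*

*(i) Let $\beta$ respect additivity and be $\varepsilon$-estimable from $n$ observations. Let $m$ be twice continuously differentiable in $a$, with $|m|\le1/4$, $|\partial m|\le1/4$ and $|\partial^2m|\le C$. If*
$$n\,(\zeta^2/p+1/p^2)\to0,$$
*then $|\beta(m)-\beta_c(m)|\le2\varepsilon$ for large $p$.*

*(ii) Let $\beta=\mathbb E\{\tilde h(A,Z,W)Y\}$ be valid, with $\|\tilde h\|^2\le\{1+o(1)\}p\mathcal V$. Then $\beta(m)-\beta_c(m)\to0$ uniformly over all $m$ that are $C$-Lipschitz in $a$.*

Suppose, for example, that $m$ is a smooth function of the exposure and of a fixed number of averages over $p$ bounded, conditionally independent mediators. Then $\zeta=O(p^{-1/2})$, and the condition in (i) is $n=o(p^2)$. On such models every competing definition, linear or not, equals the cumulative effect to within twice its own estimation error.

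**Remark 3** (The exponent two is sharp). There is a direct effect that respects additivity and is $\varepsilon$-estimable from $O(p^2/\varepsilon^2)$ observations, yet differs from $\beta_c$ by $1/24+o(1)$ on a regression as in (i) with $\zeta=O(p^{-1/2})$. It is constructed in Section 7.7.

### 3.4 Several exposures

For an exposure in $[0,1]^l$, with $l$ fixed, the cumulative effect depends on the paths along which mass is moved. The theory selects the paths. Read A2–A4 with gradients and matrices in place of first and second derivatives. Require the eigenvalues of $J$ to lie in $[1/C,C]$, and require continuous partial derivatives of $\ell$ up to order $l+2$, all satisfying A4(ii). Let $\mathcal F$ be the linear span of products of a polynomial in $a$ and an indicator function of $w$.

**Theorem 6** (Vector exposures). *Under these assumptions, if $\|u\|>0$, then (6) holds with*
$$\mathcal V=\min\big\{\mathbb E(v^\top Jv):\ \mathbb E(v^\top\nabla f)=\Psi(f)\text{ for all }f\in\mathcal F\big\},$$
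*where $v(a,w)$ ranges over square-integrable vector fields. It is attained by $\beta=\mathbb E\{(u-v^\top s)Y\}$ with the minimizing $v$.*

Here $\mathcal V$ is a squared negative Sobolev norm of $g_\delta-g$. It is the linearized quadratic cost of transporting $g$ to $g_\delta$, when distances between exposures are measured by the Fisher information of the mediators.

## 4 Estimation and statistical inference

We return to a scalar exposure and drop the assumption that the design is known.

### 4.1 One-step estimator

Let $\eta=(g,h,m,\tau)$ and $T(a,w)=\int_0^a\tau(t,w)\,dt$. With $v$ and $g_\delta$ computed from $g$, define
$$D_\eta(o)=h\,(y-m)+v\,(\partial m-\tau)+D^A_\eta(o).$$
For a modified treatment policy,
$$D^A_\eta(o)=T(d(a,w),w)-T(a,w).$$
For an exponential tilt, with $\bar T(w)=\int T(a,w)g_\delta(a\mid w)\,da$,
$$D^A_\eta(o)=\Big\{\frac{g_\delta(a\mid w)}{g(a\mid w)}-1\Big\}\{T(a,w)-\bar T(w)\}.$$

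No multivariate density is needed. As in Díaz and Hejazi (2020), let $e(a\mid z,w)$ be the density of the exposure given the mediators and covariates. Then $s=\partial\log(e/g)$. The function $\tau$ can be estimated by regressing $\partial\hat m$ on $(A,W)$.

Split the sample into a fixed number of folds of about equal size. Let $\hat\beta$ and $\hat\sigma^2$ be the sample mean and variance of $D_{\hat\eta}(O_i)$, where $\hat\eta$ is fitted without the fold containing $i$. Norms and expectations of fitted functions treat the training data as fixed.

**Theorem 7** (Weak convergence with a growing number of mediators). *Consider either example, and let the law of $O$ depend on $n$. Assume A1–A3, write $V=\|h\|^2$, and assume the following in each fold.*

*(i) $V\ge1/C$, $\mathbb E(h^4)\le CV^2$ and $\operatorname{Var}(Y\mid A,Z,W)\ge1/C$. The functions $m$ and $\hat m$ are continuously differentiable in $a$. The functions $\partial m$, $\hat m$, $\partial\hat m$ and $\hat\tau$ are bounded by $C$, and $\hat g$ is a density satisfying A2.*

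*(ii) $V^{-1/2}\|\hat h-h\|+\|\hat m-m\|+\|\partial\hat m-\partial m\|+\|\hat\tau-\tau\|+\|\hat g-g\|=o_{\mathbb P}(1)$.*

*(iii) $\|\hat h-h\|\,\|\hat m-m\|+\|\hat g-g\|\,\{\|\hat\tau-\mathbb E(\partial\hat m\mid A,W)\|+\|\hat g-g\|\}=o_{\mathbb P}\{(V/n)^{1/2}\}$.*

*Then $\sqrt n(\hat\beta-\beta_c)/\hat\sigma$ converges weakly to a standard normal variable. Moreover $\hat\sigma/\sigma\to1$ in probability, where $\sigma^2=\operatorname{Var}(D_\eta)\le V+O(1)$.*

In the setting of Theorem 4, the moment conditions on $h$ hold and $\sigma^2\le\{1+o(1)\}p\mathcal V$. Wald intervals are then asymptotically no wider than the worst-case limit (6) requires. The weights need not be bounded, and they enter (ii) and (iii) only through their relative error $\|\hat h-h\|/\|h\|$.

### 4.2 Estimation without an outcome model

When $n$ is comparable to $p$, a consistent estimator of $m$ may not be available. In a randomized trial, where $u$ and $v$ are known, none is needed. Suppose that $v$ does not change sign, as holds for the shift and for the tilt. Choose features $x(a,z,w)\in\mathbb R^r$, continuously differentiable in $a$, whose span is meant to contain the score $s$.

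Let $L=\lceil\log n\rceil$. Take disjoint batches of observations of sizes
$$n_0=\lfloor n/\{8(L+1)\}\rfloor,\qquad n_j=n_0+\lfloor2^{j-L}n/8\rfloor\quad(1\le j\le L).$$
Write $\mathbb P^{(j)}$ for the mean over batch $j$. At least $n/2$ observations remain, and we write $\mathbb P'$ for the mean over them. With $\hat\Sigma=\mathbb P^{(0)}(|v|xx^\top)$ and $\theta_0=0$, compute
$$\theta_j=\theta_{j-1}+\hat\Sigma^{-1}\mathbb P^{(j)}\{|v|\,x\,(Y-x^\top\theta_{j-1})\},\qquad\tilde\beta=\mathbb P'\{u(Y-x^\top\theta_L)+v\,\partial x^\top\theta_L\}.$$
The iteration fits a weighted linear regression, which may be badly misspecified. Using fresh data at each step makes the bias of the fitted coefficients decay geometrically.

**Theorem 8** (Nearly linear sample size). *Assume A1–A3, with $g$ known and $v$ of constant sign. Let $\Sigma=\mathbb E(|v|xx^\top)$ be nonsingular, and let $p\ge1$. Suppose that whenever $t^\top\Sigma t=1$, the variable $x^\top t$ has sub-Gaussian norm at most $C$ and $\|\partial x^\top t\|\le C\sqrt p$. There is a constant $C'$, depending only on $C$ and $\alpha$, with the following property. If $n\ge2$ and $n\ge C'r\log n$, then for every outcome equation, with probability at least $1-\alpha$,*
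$$|\tilde\beta-\beta_c|\le C'\Big\{\sqrt{p/n}+\inf_t\|s-x^\top t\|\Big\}.$$

**Example 3** (Unknown Gaussian mediators). Suppose there are no covariates, $\|v\|>0$, and $Z=M(A)+\epsilon$ has $O(p)$ coordinates. The noise $\epsilon$ is Gaussian with unknown nonsingular covariance $\Omega$. The curve $M$ is an unknown polynomial of fixed degree $b$, with $|\Omega^{-1/2}M'|^2\le Cp$. The score $M'(a)^\top\Omega^{-1}\{z-M(a)\}$ lies in the span of the features $a^jz_i$ for $j<b$ and $a^j$ for $j<2b$.

Any combination of these features can be written as $x^\top t=\pi(a)^\top\epsilon+\pi_0(a)$, with polynomials $\pi$ and $\pi_0$ of degree less than $2b$. Its derivative at fixed $z$ is $\pi'^\top\epsilon+\pi_0'-\pi^\top M'$. All norms on scalar polynomials of bounded degree are equivalent. Applying this coordinatewise, $t^\top\Sigma t=1$ bounds $|\Omega^{1/2}\pi|$, $|\Omega^{1/2}\pi'|$, $|\pi_0|$ and $|\pi_0'|$ uniformly on $[0,1]$ and in $p$. The conditions of Theorem 8 follow.

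Thus $O(p\log p+p/\varepsilon^2)$ observations suffice in this model, whatever the outcome regression. The model contains designs satisfying A4, so by Theorem 3 the effect (2) needs $e^{cp}$ observations in it.

## 5 An exact numerical comparison

Let $A$ be uniform, and let the mediators be Gaussian with mean linear in $A$ and information $I=p$. Consider the shift of Example 1 with $\delta\le1/2$. Then $|v(a)|=\min(a,\delta,1-a)$, and (5) gives
$$\|h\|^2=2\delta+p\,(\delta^2-4\delta^3/3).$$
The effect (2) is the mean of $Y$ times the weight
$$1\{a\le1-\delta\}\,\frac{q(z\mid a+\delta)}{q(z\mid a)}-1\{a>\delta\},$$
whose second moment is $(1-\delta)e^{p\delta^2}-1+3\delta$. These two second moments are the efficiency bounds of the two effects when $Y=\pm1$ and $m=0$. Table 1 evaluates them.

| $p$ | 24 | 96 | 240 | 480 |
|---|---|---|---|---|
| Population intervention direct effect | 3.1 | 302 | $2.5\times10^6$ | $8.0\times10^{12}$ |
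| Cumulative direct effect | 1.5 | 4.5 | 10.5 | 20.5 |

*Table 1: Efficiency bounds for a shift of $\delta=1/4$.*

The value $p=240$ corresponds to 980 conditionally independent mediators, each with 2% of its variance explained by the exposure. The two decompositions split the same total effect and agree in the absence of interaction. Their efficiency bounds differ by a factor of more than 200,000.

## 6 Discussion

With many mediators, statistical feasibility largely settles the choice of definition. For a categorical exposure, no model-free decomposition can be learned from a sample of polynomial size. For a scalar continuous exposure essentially one can be learned below quadratic sample size, and its cost is (6). A study intended to assess many mediators should therefore use many dose levels.

The cumulative effect is not an approximation to the natural effect. The two can differ when there is interaction, and if $m$ varies rapidly in $a$ the cumulative direct and indirect effects can be large and of opposite sign. When the natural effect is itself the target, Theorem 3 shows that a polynomial sample size requires a model strong enough to extrapolate.

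Our bounds are worst-case statements for bounded outcomes. They assume that there is no unmeasured confounding and no mediator–outcome confounder affected by exposure. The constant in (6) requires A4, although Theorem 2 does not. With an unknown mediator distribution, Theorem 7 needs rate conditions, and Theorem 8 needs a linear model for the score and an additional $p\log p$ observations. We do not know whether that term can be removed.

The proofs use little that is specific to mediation. If $Z$ is read as a set of features that depend strongly on $A$, they show that partial dependence contrasts are exponentially hard to estimate and that accumulated local effects are optimal.

## 7 Proofs of the main results

Below, $C'$ denotes a constant that does not depend on $p$ or $n$ and may change from line to line.

### 7.1 Proof of Theorem 1

**Lemma 1.** *Under A1–A3, $\mathbb E(h\mid A,W)=u$ and $\mathbb E(h\mid Z,W)=0$. If $\varphi(a,z,w)$ is continuously differentiable in $a$, and $\varphi$ and $\partial\varphi$ are square integrable, then $\mathbb E(h\varphi)=\mathbb E(v\,\partial\varphi)$.*

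*Proof.* Differentiating $\int q\,d\nu=1$ gives $\mathbb E(s\mid A,W)=0$, and hence the first claim. The function $\omega$ vanishes at $a=0$ and $a=1$ and has derivative $-ug$. Therefore
$$h\,g\,q=-\partial(\omega q).$$
Multiply by $\varphi$, integrate by parts in $a$ for fixed $(z,w)$, and use Fubini's theorem. This gives the last claim. Taking $\varphi$ to be any bounded function of $(z,w)$ gives the second. ∎

Since $m$ is bounded and $q$ is differentiable in $L_1(\nu)$, the derivative in (4) equals $\int msq\,d\nu=\mathbb E(sY\mid A=a,W)$. Hence $\psi-\beta_c=\mathbb E(vsY)$ and $\beta_c=\mathbb E(hY)$. The formula for $\|h\|^2$ follows from $\mathbb E(s\mid A,W)=0$.

If $\mu$ does not depend on $a'$, then (4) vanishes. If $\mu$ does not depend on $a$, then $f(a,w)=\mu(a,a,w)=\mu(0,a,w)$ is continuously differentiable, and $\partial f$ is the derivative in (4). By (3), the right side of (4) is $\Psi(f)=\psi$. The last claim is Lemma 1 with $\varphi=m$. ∎

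### 7.2 Two bounds on the sample size

To a function $m$ with $|m|\le1$ we associate the *binary outcome equation*
$$Y=2\cdot1\{U_Y\le(1+m(A,Z,W))/2\}-1,$$
with $U_Y$ uniform. For this equation, a valid $\beta$ equals $0$ if $m=k(z,w)$, and equals $\Psi(f)$ if $m=f(a,w)$.

Let $\mathrm{TV}$ be the total variation distance between samples of size $n$ under two such equations $m_0$ and $m_1$, with a common design. Suppose $|m_0|,|m_1|\le1/2$. The chi-squared divergence for one observation is $\mathbb E\{(m_1-m_0)^2/(1-m_0^2)\}$, and it bounds the Kullback–Leibler divergence. Pinsker's inequality gives
$$\mathrm{TV}\le(2n/3)^{1/2}\,\|m_1-m_0\|.\tag{7}$$
Next, for any $m_0$ and $m_1$, if $\beta$ is $\varepsilon$-estimable from $n$ observations, then
$$|\beta(m_1)-\beta(m_0)|>2\varepsilon\quad\Longrightarrow\quad\mathrm{TV}\ge1-2\alpha.\tag{8}$$
Indeed, suppose $\beta(m_1)$ is the larger value. The event $\hat\beta>\beta(m_0)+\varepsilon$ has probability at most $\alpha$ under $m_0$ and at least $1-\alpha$ under $m_1$.

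**Lemma 2.** *Let $\varepsilon\to0$ along a sequence of designs, possibly constant, in which the law of $(W,A)$ and the intervention are fixed.*

*(a) Let $f(a,w)$ be fixed and bounded, with $\Psi(f)>0$. Let the functions $k(z,w)$ be uniformly bounded, with $\|f-k\|>0$. Then*
$$\liminf\ \varepsilon^2N(\varepsilon)\,\|f-k\|^2\ge z_{1-\alpha}^2\Psi(f)^2.$$

*(b) Let $\beta=\mathbb E(\tilde hY)$ be valid. Suppose that $\|\tilde h\|$ is bounded away from zero and that $\tilde h^2/\|\tilde h\|^2$ is uniformly integrable along the sequence. Then the estimator $\mathbb P_n(\tilde hY)$ gives*
$$\limsup\ \varepsilon^2N(\varepsilon)/\|\tilde h\|^2\le z_{1-\alpha}^2.$$

*Proof.* (a) Suppose that $\varepsilon^2N(\varepsilon)\|f-k\|^2\le\kappa$ along a subsequence, for some $\kappa>0$. Then $n=\lfloor\kappa/(\varepsilon^2\|f-k\|^2)\rfloor$ observations suffice for some valid $\beta$, and $n\to\infty$. Fix $\gamma>0$ and put
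$$t=(2+\gamma)\varepsilon/\Psi(f),\qquad m_0=tk,\qquad m_1=tf.$$
The two values of $\beta$ are $0$ and $(2+\gamma)\varepsilon$, so (8) applies.

The likelihood ratio of one observation is $1+\xi$, where $\xi=Y(m_1-m_0)/(1+Ym_0)$. Under $m_0$ we have $\mathbb E\xi=0$ and $|\xi|\le C't\to0$. Also
$$n\,\mathbb E\xi^2\to\sigma_0^2=\kappa(2+\gamma)^2/\Psi(f)^2.$$
By Lindeberg's theorem $\sum_i\xi_i$ is asymptotically normal with variance $\sigma_0^2$, and by Chebyshev's inequality $\sum_i\xi_i^2\to\sigma_0^2$ in probability. The log likelihood ratio $\mathcal L$ of the sample is thus asymptotically normal with mean $-\sigma_0^2/2$ and variance $\sigma_0^2$. Hence
$$\mathrm{TV}=\mathbb E(1-e^{\mathcal L})_+\to2\Phi(\sigma_0/2)-1,$$
where $\Phi$ is the standard normal distribution function. Now (8) forces $\sigma_0\ge2z_{1-\alpha}$. Letting $\gamma\to0$ gives $\kappa\ge z_{1-\alpha}^2\Psi(f)^2$.

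(b) Fix $\gamma>0$ and let $n=\lceil(1+\gamma)^2z_{1-\alpha}^2\|\tilde h\|^2/\varepsilon^2\rceil$, which tends to infinity. Take any sequence of outcome equations. The variables $(\tilde hY-\beta)/\|\tilde h\|$ have mean zero, variance at most one and uniformly integrable squares. Along any subsequence on which their variance converges, Lindeberg's theorem gives a centered normal limit, possibly degenerate, for $\sqrt n$ times their sample mean. Both error probabilities therefore have upper limit at most $1-\Phi\{(1+\gamma)z_{1-\alpha}\}<\alpha$. Since the sequence was arbitrary, this holds uniformly over outcome equations. ∎

### 7.3 Proof of Theorem 2

*Lower bound in (i).* Take $f$ with $|f|\le1$ and $\mathcal E(f)\le1/n$, and let $k=\mathbb E(f\mid Z,W)$. For $m_0=k/2$ and $m_1=f/2$, the values of any valid $\beta$ differ by $|\Psi(f)|/2$. By (7), $\mathrm{TV}\le6^{-1/2}$. The two mean absolute errors of any estimator sum to at least $(1-\mathrm{TV})|\Psi(f)|/2$. One of them is therefore at least $(1-6^{-1/2})|\Psi(f)|/4\ge|\Psi(f)|/7$.

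*Upper bound in (i).* Let $\mathcal H$ be the space of square-integrable $\tilde h(A,Z,W)$ with $\mathbb E(\tilde h\mid Z,W)=0$. For $\tilde h\in\mathcal H$ and $|f|\le1$, let
$$Q(\tilde h,f)=n^{-1/2}\|\tilde h\|+\Psi(f)-\mathbb E(\tilde hf).$$
This is convex and continuous in $\tilde h$. It is affine and weakly continuous in $f$, which ranges over a weakly compact convex subset of $L_2$. The minimax theorem of Sion (1958) thus gives $\inf_{\tilde h}\sup_fQ=\sup_f\inf_{\tilde h}Q$.

The projection of $f$ on $\mathcal H$ has squared norm $\mathcal E(f)$. So $\inf_{\tilde h}Q$ equals $\Psi(f)$ if $\mathcal E(f)\le1/n$, and equals $-\infty$ otherwise. Writing $\tilde u=u-\mathbb E(\tilde h\mid A,W)$, we obtain
$$\inf_{\tilde h\in\mathcal H}\big\{n^{-1/2}\|\tilde h\|+\mathbb E|\tilde u|\big\}=\rho_n.$$

For $\tilde h\in\mathcal H$, define
$$\beta=\mathbb E(\tilde hY)+\mathbb E\{\tilde u\,\bar m(A,W)\},\qquad\bar m(a,w)=\mathbb E\{m(a,Z,w)\mid W=w\}.$$
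If $m=k(z,w)$, both terms vanish, the second because $\mathbb E(\tilde u\mid W)=0$. If $m=f(a,w)$, they sum to $\Psi(f)=\psi$. So $\beta$ is valid. The estimator $\mathbb P_n(\tilde hY)$ has mean absolute error at most $n^{-1/2}\|\tilde h\|+\mathbb E|\tilde u|$.

*Part (ii).* If some $f$ has $\mathcal E(f)=0$ and $\Psi(f)\ne0$, then (8) gives $N(\varepsilon)=\infty$ for small $\varepsilon$. Otherwise, Lemma 2(a) with $k=\mathbb E(f\mid Z,W)$ gives the lower bound on taking the supremum over $f$.

For the upper bound, if $V^*=0$ then $\psi=0$, and $\beta=0$ is valid. If $0<V^*<\infty$, the map $f-\mathbb E(f\mid Z,W)\mapsto\Psi(f)$ is a well-defined linear functional of norm $\sqrt{V^*}$ on a subspace of $\mathcal H$. By the Riesz representation theorem, there is $\tilde h\in\mathcal H$ with $\|\tilde h\|^2=V^*$ and $\mathbb E(\tilde hf)=\Psi(f)$ for all bounded $f$. Then $\mathbb E(\tilde hY)$ is valid, and Lemma 2(b) applies. ∎

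### 7.4 Recovering the exposure from the mediators

Let $\hat a(z,w)$ be the smallest maximizer of $t\mapsto q(z\mid t,w)$ on $[0,1]$. The next lemma is the classical theory of maximum likelihood, in a form that allows dependent mediators.

**Lemma 3.** *Assume A4.*

*(a) For all $p$, $a$, $w$ and $t>0$, we have $\mathbb P_a(|\hat a-a|\ge t)\le2e^{-c_0pt^2}$.*

*(b) For $a\in(0,1)$ and every $w$,*
$$\sqrt p\,(\hat a-a)-\frac{\ell'(a)}{\sqrt p\,J(a,w)}\to0\quad\text{in }L_2(\mathbb P_a).$$

*Proof.* For $j=1,2$, Fubini's theorem shows that $X_j$ is a primitive of $X_{j+1}$. Hence
$$\sup_t|X_j(t)|\le S_j:=\int_0^1|X_j|\,dt+\int_0^1|X_{j+1}|\,dt.\tag{9}$$
Jensen's inequality and A4(ii) give $\mathbb E_ae^{\xi S_j}\le2e^{4Cp\xi^2}$ for $0\le\xi\le1/(2C)$. In particular $S_j=O_{\mathbb P}(\sqrt p)$.

(a) By A4(i),
$$0\le\ell(\hat a)-\ell(a)\le-p(\hat a-a)^2/C+|\hat a-a|\,S_1,$$
so $|\hat a-a|\le CS_1/p$. We may assume $t\le1$. Markov's inequality with $\xi=t/(8C^2)$ gives
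$$\mathbb P_a(|\hat a-a|\ge t)\le2\exp(-\xi pt/C+4Cp\xi^2)=2\exp\{-pt^2/(16C^3)\}.$$

(b) By (a), with probability tending to one $\hat a$ is an interior point, so that $\ell'(\hat a)=0$. For $t$ between $a$ and $\hat a$,
$$|\ell''(t)+I(a,w)|\le S_2+Cp\,|\hat a-a|=O_{\mathbb P}(\sqrt p).$$
The mean value theorem gives $\ell'(a)=(\hat a-a)\{I(a,w)+O_{\mathbb P}(\sqrt p)\}$, which proves the claim in probability. Both $\sqrt p(\hat a-a)$ and $\ell'(a)/\sqrt p$ have bounded fourth moments, by (a) and A4(ii). The convergence therefore holds in $L_2$. ∎

### 7.5 Proofs of Theorem 3 and Corollary 1

*Part (i).* Choose $\Delta>0$ such that $\lambda$ is nonzero on $\{|a-a'|>\Delta\}$. Signed measures on this set are determined by their integrals against products $F(a,a')1_B(w)$, with $F$ smooth and supported in the set. So some such product, with $|F|\le1$, has an integral of absolute value $3\varepsilon_0>0$. Put
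$$m_0=0,\qquad m_1(a,z,w)=F(a,\hat a(z,w))\,1_B(w).$$
By Lemma 3(a), the function $\mu$ corresponding to $m_1$ converges uniformly to $F(a,a')1_B(w)$. Hence $|\beta_\lambda(m_1)-\beta_\lambda(m_0)|>2\varepsilon_0$ for large $p$.

The two binary outcome equations produce the same observation unless $|A-\hat a|>\Delta$. Thus $\mathrm{TV}\le2ne^{-c_0p\Delta^2}$, and (8) gives $n\ge(\frac12-\alpha)e^{c_0p\Delta^2}$.

*Part (ii).* Take $m_1=1\{a\ge a_1\}$ and $m_0=1\{\hat a\ge a_1-\Delta/2\}$. The values of any valid $\beta$ differ by more than $2\varepsilon$. The observations differ only if $|A-\hat a|\ge\Delta/2$, so $\mathrm{TV}\le2ne^{-c_0p\Delta^2/4}$. Now use (8). ∎

*Corollary 1.* Let $a_j=j/K$ and $\omega_j=\Psi(1\{a>a_j\})$, so that $|\omega_j|\le1$ and $\omega_{-1}=\omega_K=0$. The average of $\omega_0,\dots,\omega_{K-1}$ is $\mathbb E(A_\delta-A)$. This equals the integral over $t$ from $0$ to $\delta$ of the variance of the exposure under the tilt $t$. Since $g_t/g\ge e^{-|t|}$ and $\operatorname{Var}(A)\ge1/12$, each of these variances is at least $e^{-|\delta|}/12$. So some $|\omega_j|$ is at least $|\delta|e^{-|\delta|}/12$, and Theorem 3(ii) gives the lower bound.

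For the upper bound, use the ordinal cumulative effect (cf. Kawakami and Tian, 2026)
$$\beta=\sum_{j=0}^{K-1}\omega_j\,\mathbb E\{\mu(a_{j+1},a_j,W)-\mu(a_j,a_j,W)\}.$$
It is valid, by summation by parts. It equals $\mathbb E(\tilde hY)$ with
$$\tilde h(a_j,z,w)=(K+1)\Big\{\omega_{j-1}\frac{q(z\mid a_{j-1},w)}{q(z\mid a_j,w)}-\omega_j\Big\},$$
where the first term is omitted for $j=0$. By A4(i), $\ell(t)-\ell(a)\le\int_a^tX_1$. For $|t-a|=1/K\le1/(2C)$, Jensen's inequality and A4(ii) then give $\mathbb E_ae^{2\{\ell(t)-\ell(a)\}}\le e^{4Cp/K^2}$. Thus $\|\tilde h\|^2\le4(K+1)^2e^{4Cp/K^2}$, and Chebyshev's inequality finishes the proof. ∎

### 7.6 Proof of Theorem 4

*Upper bound.* By (5), A4 and dominated convergence, $\|h\|^2/p\to\mathcal V$. By A4(ii), $\mathbb E(h^4)\le C'p^2$. Lemma 2(b) applied to $\beta_c$ gives the upper bound in (6). By Lemma 1,
$$\Psi(f)=\mathbb E[h\{f-\mathbb E(f\mid Z,W)\}],$$
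so the Cauchy–Schwarz inequality gives $V^*\le\|h\|^2$.

*Lower bound.* Let $f\in\mathcal F$ have $\Psi(f)>0$, and let $k(z,w)=f(\hat a(z,w),w)$. Then
$$k-f=\partial f(A,W)\,(\hat a-A)+O\{(\hat a-A)^2\}.$$
By Lemma 3, $p\,\mathbb E\{(f-k)^2\mid A,W\}$ is uniformly bounded and converges almost surely to $(\partial f)^2/J$. Therefore
$$p\,\|f-k\|^2\to\mathbb E\{(\partial f)^2/J\},\tag{10}$$
and the limit is positive by (3). Lemma 2(a) and (3) give
$$\liminf\frac{\varepsilon^2N(\varepsilon)}{p}\ge z_{1-\alpha}^2\,\frac{\{\mathbb E(v\,\partial f)\}^2}{\mathbb E\{(\partial f)^2/J\}}.$$
Since $\mathcal E(f)\le\|f-k\|^2$, the ratio on the right is also a lower bound for $\liminf V^*/p$.

The derivatives of functions in $\mathcal F$ are dense among the square-integrable functions of $(A,W)$. Letting $\partial f$ tend to $vJ$ in $L_2$ makes the ratio tend to $\mathbb E(v^2J)=\mathcal V$. ∎

### 7.7 Proofs of Theorem 5 and Remark 3

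*Part (i).* We construct an additive regression that the data cannot tell apart from $m$. Let
$$f(a,w)=\int_0^a\tau(t,w)\,dt,\qquad\tilde m(a,z,w)=f(a,w)+m(\hat a,z,w)-f(\hat a,w),$$
where $\hat a=\hat a(z,w)$. Since $|\tau|\le1/4$, we have $|\tilde m|\le1/2$. Since $\beta$ respects additivity, (3) and Theorem 1 give
$$\beta(\tilde m)=\Psi(f)=\mathbb E(v\tau)=\beta_c(m).$$

Differentiating $\tau=\int\partial m\,q\,d\nu$, which A3 permits, gives
$$\partial\tau=\mathbb E\{\partial^2m+(\partial m-\tau)s\mid A=a,W=w\}.$$
Hence $|\partial\tau|\le C'(1+\zeta\sqrt p)$. Now
$$m-\tilde m=\int_{\hat a}^a\{\partial m(t,z,w)-\tau(t,w)\}\,dt,$$
and comparing the integrand with its value at $t=a$ gives
$$|m-\tilde m|\le|a-\hat a|\,|\partial m-\tau|+C'(1+\zeta\sqrt p)(a-\hat a)^2.$$
By Lemma 3(a), $\mathbb E(A-\hat a)^4\le C'/p^2$. The Cauchy–Schwarz inequality then yields
$$\|m-\tilde m\|\le C'(\zeta/\sqrt p+1/p).$$
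By (7), $\mathrm{TV}\to0$ for the binary outcome equations $m$ and $\tilde m$. By (8), $|\beta(m)-\beta(\tilde m)|\le2\varepsilon$ for large $p$.

*Part (ii).* Validity means that $\mathbb E(\tilde hk)=0$ and $\mathbb E(\tilde hf)=\Psi(f)$ for all bounded $k(z,w)$ and $f(a,w)$. The same holds for $(\tilde h+h)/2$, whose squared norm is therefore at least $V^*$. The parallelogram law and Theorem 4 give
$$\|\tilde h-h\|^2\le2\|\tilde h\|^2+2\|h\|^2-4V^*=o(p).$$
Since $\tilde h-h$ is orthogonal to functions of $(Z,W)$,
$$|\beta(m)-\beta_c(m)|=\big|\mathbb E[(\tilde h-h)\{m(A,Z,W)-m(\hat a,Z,W)\}]\big|\le C\,\|\tilde h-h\|\,\|A-\hat a\|.$$
This tends to zero because $\|A-\hat a\|=O(p^{-1/2})$. ∎

*Remark 3.* Let $\chi(a)=a(1-a)$ and
$$h_2=-\frac{\partial(\chi\,\partial q)}{gq}=-\frac{\chi's+\chi(\partial s+s^2)}{g}.$$
By A4, $\mathbb E(h_2\mid A,W)=0$ and $\|h_2\|=O(p)$. Integration by parts as in Lemma 1 gives $\mathbb E(h_2\varphi)=\mathbb E(\chi s\,\partial\varphi/g)$, so that $\mathbb E(h_2\mid Z,W)=0$. Thus $\beta=\mathbb E\{(h+h_2)Y\}$ respects additivity. By Chebyshev's inequality it is $\varepsilon$-estimable from $O(p^2/\varepsilon^2)$ observations.

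Take $m=a\,\hat a(z,w)/4$. It satisfies the bounds in Theorem 5(i), with $\zeta=O(p^{-1/2})$. By Lemma 3, $\mathbb E_a(s\hat a)=\mathbb E_a\{s(\hat a-a)\}$ is bounded and tends to $1$ for $a\in(0,1)$. Hence $\beta(m)-\beta_c(m)\to\frac14\int_0^1\chi=1/24$. ∎

### 7.8 Proof of Theorem 6

Applying (9) in each coordinate bounds the supremum of a function on the cube by the sum of the $L_1$ norms of its $2^l$ mixed partial derivatives of order at most one in each coordinate. With this bound the proof of Lemma 3 goes through, with a different $c_0$ and with $J^{-1}\nabla\ell(a)/\sqrt p$ in part (b). The limit in (10) becomes $\mathbb E(\nabla f^\top J^{-1}\nabla f)$. Lemma 2(a) gives the lower bound in (6) with the constant
$$\mathcal V'=\sup_{f\in\mathcal F}\frac{\Psi(f)^2}{\mathbb E(\nabla f^\top J^{-1}\nabla f)},$$
which is positive because $\mathcal F$ is dense and $\|u\|>0$.

Since $\mathbb E(u\mid W)=0$, the Poincaré inequality on the cube and A1–A2 give $|\Psi(f)|\le C'\|\nabla f\|$. Apply the Riesz theorem to the closure of $\{\nabla f:f\in\mathcal F\}$ under the inner product $\mathbb E(\phi_1^\top J^{-1}\phi_2)$. It yields a field $\phi$ such that $v=J^{-1}\phi$ satisfies the constraint in the theorem, with $\mathbb E(v^\top Jv)=\mathcal V'$. By the Cauchy–Schwarz inequality, every feasible field has $\mathbb E(v^\top Jv)\ge\mathcal V'$. So the minimum is attained and $\mathcal V=\mathcal V'$.

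Let $h=u-v^\top s$. Then $\mathbb E(h\mid A,W)=u$. For almost every $w$, the constraint holds conditionally on $W=w$ for all polynomials, and hence for all continuously differentiable functions of $a$. Applying it to $\int k(z,w)q(z\mid a,w)\,d\nu(z)$ gives $\mathbb E(hk)=0$ for bounded $k$. So $\mathbb E(hY)$ is valid.

Finally, $\|h\|^2/p\to\mathcal V$ by dominated convergence. The variable $|v|^2$ is integrable with a fixed law, and $\mathbb E(|s|^4\mid A,W)\le C'p^2$. Hence $h^2/p$ is uniformly integrable, and Lemma 2(b) applies. ∎

### 7.9 Proof of Theorem 7

The term $h(Y-m)$ is orthogonal to the rest of $D_\eta$, which is a bounded function of $(W,A,Z)$. Hence $V/C\le\sigma^2\le V+C'$ and $\mathbb E(D_\eta^4)\le C'V^2$. By Lemma 4 below, $\mathbb PD_\eta=\beta_c$. Lyapunov's theorem shows that $\sqrt n(\mathbb P_nD_\eta-\beta_c)/\sigma$ is asymptotically standard normal. Chebyshev's inequality shows that the sample variance of $D_\eta$ is $\sigma^2\{1+o_{\mathbb P}(1)\}$.

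In both examples $\sup_a|\hat\omega-\omega|\le C'\int|\hat g-g|\,da$, so A2 gives $\|\hat v-v\|\le C'\|\hat g-g\|$. Also $\sup_a|\hat T-T|\le\int|\hat\tau-\tau|\,da$. Since $\hat m-m$ is bounded,
$$\|h(\hat m-m)\|\le C'\{\mathbb E(h^4)\}^{1/4}\|\hat m-m\|^{1/2}.$$
These bounds, with (i) and (ii), give $\|D_{\hat\eta}-D_\eta\|=o_{\mathbb P}(\sqrt V)$.

Fix a fold, with sample mean $\mathbb P_{n,j}$, and condition on its training data. By Chebyshev's inequality,
$$(\mathbb P_{n,j}-\mathbb P)(D_{\hat\eta}-D_\eta)=o_{\mathbb P}\{(V/n)^{1/2}\}.$$
By Lemma 4, the Cauchy–Schwarz inequality and (iii), $\mathbb PD_{\hat\eta}-\beta_c$ has the same order. Averaging over folds gives $\hat\beta=\mathbb P_nD_\eta+o_{\mathbb P}(\sigma/\sqrt n)$. Markov's inequality gives $\mathbb P_{n,j}(D_{\hat\eta}-D_\eta)^2=o_{\mathbb P}(V)$, so $\hat\sigma/\sigma\to1$ in probability. ∎

### 7.10 Proof of Theorem 8

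The estimator is invariant under invertible linear transformations of $x$, so assume that $\Sigma$ is the identity matrix $\mathrm{Id}$. Let $\theta=\mathbb E(|v|xY)$. Then $|\theta|\le C'$. Because $v$ has constant sign, $\mathbb E\{vx(Y-x^\top\theta)\}=0$.

*The population target.* Put $\beta^\circ=\mathbb E\{u(Y-x^\top\theta)+v\,\partial x^\top\theta\}$. Lemma 1 with $\varphi=x^\top\theta$ gives, for every $t$,
$$\beta^\circ-\beta_c=\mathbb E\{vs(Y-x^\top\theta)\}=\mathbb E\{v(s-x^\top t)(Y-x^\top\theta)\}.$$
Hence $|\beta^\circ-\beta_c|\le C'\inf_t\|s-x^\top t\|$.

*The first batch.* We use Theorem 5.39 of Vershynin (2012). For an $n_0\times r$ matrix with independent isotropic sub-Gaussian rows, all singular values are within $C_1\sqrt r+t$ of $\sqrt{n_0}$ with probability at least $1-2e^{-c_1t^2}$. The constants $C_1$ and $c_1$ depend only on the sub-Gaussian norm.

Apply this to the rows $|v|^{1/2}x$. The condition on $n$ makes $n_0/r$ as large a constant as we wish. So, with probability at least $1-\alpha/2$, the eigenvalues of $\hat\Sigma$ lie in $[4/5,6/5]$. We condition on such a first batch. Then $B=\mathrm{Id}-\hat\Sigma^{-1}$ has operator norm at most $1/4$.

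*The iteration.* The errors $e_j=\theta_j-\theta$ satisfy
$$e_j=Be_{j-1}+\hat\Sigma^{-1}\xi_j,\qquad\xi_j=(\mathbb P^{(j)}-\mathbb P)\{|v|\,x\,(Y-x^\top\theta_{j-1})\}.$$
Given the earlier batches, $\xi_j$ has mean zero. By the Cauchy–Schwarz inequality and the sub-Gaussian bound, its covariance matrix has operator norm at most $C'(1+|e_{j-1}|^2)/n_j$. Therefore
$$\mathbb E|e_j|^2\le\tfrac1{16}\mathbb E|e_{j-1}|^2+C'(r/n_0)\,(1+\mathbb E|e_{j-1}|^2).$$
For $n_0/r$ large enough, this gives $\sup_j\mathbb E|e_j|^2\le C'$.

Let $b=\mathbb E(v\,\partial x-ux)$. The assumptions give $|b|\le C'\sqrt p$. Unroll the recursion, and use the orthogonality of the $\xi_j$ together with $n_j\ge2^{j-L}n/8$. This gives
$$\mathbb E(b^\top e_L)^2\le C'p\,\Big(16^{-L}+\sum_{j=1}^L\frac{16^{j-L}}{n_j}\Big)\le\frac{C'p}{n}.$$

*The final average.* Given $\theta_L$, the estimator $\tilde\beta$ has mean $\beta^\circ+b^\top e_L$ and variance at most $C'(1+p|\theta_L|^2)/n$. Hence $\mathbb E(\tilde\beta-\beta^\circ)^2\le C'p/n$. Markov's inequality at level $\alpha/2$ completes the proof. ∎

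## 8 Second order representation of the bias

**Lemma 4.** *Assume A1–A3. Let $\eta_1=(g_1,h_1,m_1,\tau_1)$ be such that $g_1$ satisfies A2, $h_1$ is square integrable, $\tau_1$ is bounded, and $m_1$ is bounded with a bounded continuous derivative in $a$. Let $v_1$, $T_1$ and $g_{1,\delta}$ be computed from $\eta_1$. Then*
$$\mathbb PD_{\eta_1}-\beta_c=\mathbb E\{(h_1-h)(m-m_1)\}+\mathbb E\{(v_1-v)(\partial m_1-\tau_1)\}+R.$$
*For a modified treatment policy $R=0$. For an exponential tilt $|R|\le C'\|g_1-g\|^2$.*

*Proof.* Define $R=\mathbb PD^A_{\eta_1}-\Psi(T_1)$. By (3), $\mathbb PD^A_{\eta_1}=\mathbb E(v\tau_1)+R$. By Theorem 1 and Lemma 1,
$$\mathbb E\{h_1(Y-m_1)\}=\mathbb E\{(h_1-h)(m-m_1)\}+\beta_c-\mathbb E(v\,\partial m_1).$$
Adding these two expressions to $\mathbb E\{v_1(\partial m_1-\tau_1)\}$ gives the identity.

For a modified treatment policy, $\mathbb E\{T_1(d(A,W),W)-T_1(A,W)\}=\Psi(T_1)$, so $R=0$.

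For a tilt, let $\Lambda(w)=\int e^{\delta a}g(a\mid w)\,da$, and define $\Lambda_1$ from $g_1$ in the same way. Then $g\,g_{1,\delta}/g_1=(\Lambda/\Lambda_1)g_\delta$, and substitution gives
$$R=\mathbb E\Big[\Big(1-\frac{\Lambda}{\Lambda_1}\Big)\int T_1\,(g_{1,\delta}-g_\delta)\,da\Big].$$
Each of the two factors is at most $C'\int|g_1-g|\,da$ in absolute value. The bound follows from A2. ∎
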